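\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\Vert #1\Vert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tRe}{Re}
\DeclareMathOperator{\tIm}{Im}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
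\theoremstyle{definition}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\title{Multi-band superconductors can break time-reversal symmetry above the critical temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the many-body Hamiltonian behind multi-band BCS theory, on a lattice of dimension $d\ge2$ and with a pair interaction of large but fixed range. Suppose that the BCS minimizers form two families exchanged by time reversal, as happens for three similar bands with repulsive inter-band coupling. We prove that the exact Gibbs state then has long-range order in a four-fermion observable that is odd under time reversal. The coupling may be arbitrarily weak. If the same material is shaped into a periodic network of long wires, this order persists while all pair correlations decay exponentially. This establishes a vestigial phase, which has no counterpart in BCS theory.
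\end{abstract}

\section{Introduction and main results}

The multi-band extension of the Bardeen--Cooper--Schrieffer (BCS) theory \cite{BCS57} is due to Suhl, Matthias and Walker \cite{SMW59} and to Moskalenko \cite{Mos59}. It assigns a gap to each band and lets Cooper pairs scatter between bands. Henheik, Langmann and Lauritsen \cite{HLL24} gave the theory a variational formulation along the lines of \cite{HHSS08}. They showed that this scattering never lowers the BCS critical temperature, whatever its sign. The sign does matter for the nature of the ordered state. A repulsive coupling favours opposite phases in two bands, and three phases cannot be pairwise opposite. The compromise is the \emph{$s+\ii s$ state} \cite{ABG99,ST10}, whose relative phases are neither $0$ nor $\pi$. It differs from its complex conjugate and so breaks time-reversal symmetry.

Such a superconductor breaks two symmetries, and they need not be restored at the same temperature. From simulations of classical models, Bojesen, Babaev and Sudb{\o} \cite{BBS13,BBS14} predicted a phase in which the common phase of the condensates is disordered while their relative phases stay locked. Its order parameter is quartic in the electron operators. It is an instance of \emph{vestigial order} \cite{FOS19}, and evidence for it was reported in $\mathrm{Ba}_{1-x}\mathrm{K}_x\mathrm{Fe}_2\mathrm{As}_2$ \cite{Gri21}. Whether fluctuations of a multi-component order parameter really produce such a phase has been disputed \cite{HY23}. BCS theory cannot decide the question, because in that theory the quartic order parameter is a product of two pair amplitudes and vanishes with them. The aim of this paper is to prove that the phase occurs for interacting electrons.

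Rigorous results on superconductors that break time reversal have concerned the BCS functional \cite{FL16,DGHL18}. For many-body Hamiltonians, mean-field theory is known to be exact when the range of the interaction is infinite or tends to infinity \cite{BPA22,HP26}, but this does not yield a phase transition at any finite range. The proofs of symmetry breaking closest to ours in subject use reflection positivity, for strongly coupled electrons with $\pi$ flux \cite{Kom22} and for Gross--Neveu models \cite{FG26}, or they perturb a classical model \cite{YL26}. For classical spins in two dimensions, discrete order without magnetization was proved in \cite{BCK04}, again by reflection positivity. These methods do not apply to a general Fermi surface with weak, frustrated pairing. We work directly with the many-body Gibbs state and prove the following.

\begin{description}
\item[Proposition \ref{prop:decay}.] On a periodic network of sufficiently long wires, all correlations of charged observables decay exponentially.
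\item[Theorem \ref{thm:main}.] If BCS theory predicts two phases exchanged by time reversal, then the many-body system breaks time-reversal symmetry, both (i) in the bulk and on networks with exponentially long wires, and hence (ii) in a regime where it is not superconducting.
\end{description}

To our knowledge, neither part of the theorem was known for a weakly coupled Fermi system with finite-range interactions.

\medskip
\noindent\textit{Structure of the paper.}
Section \ref{sec:model} introduces the model and Section \ref{sec:results} contains the results, which are proved in Section \ref{sec:proofs}. Appendix \ref{app:box} recalls how the BCS functional arises from a quadratic Hamiltonian in a box. Appendix \ref{app:notation} lists our conventions.

\subsection{Many-body Hamiltonian, chirality, and BCS functional}\label{sec:model}

Let $d\ge2$. All distances are measured in the maximum norm. The sample is described by four positive integers: the range $R$ of the interaction, the width $\ell$ and the length $L$ of the wires, and the size $M$. We put
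\begin{equation}
\begin{gathered}
\cG:=\big\{u\in\{0,\dots,LM\}^d:\ \text{at most one coordinate of $u$ is not a multiple of $L$}\big\},\\
Q_u:=\ell R\,u+\{0,\dots,\ell R-1\}^d,\qquad \Lambda:=\bigcup_{u\in\cG}Q_u .
\end{gathered}
\end{equation}
For $L=1$ the sample $\Lambda$ is a solid box. For $L>1$ it is a square or cubic network of wires of width $\ell R$. The thermodynamic limit is $M\to\infty$ with $R,\ell,L$ fixed. We call the sets $Q_u$ \emph{cubes}. Each cube is a union of $\ell^d$ \emph{cells} of side $R$. Two cubes, or two cells, are \emph{adjacent} if they share a face.

Each site $x\in\Lambda$ carries fermions $c_{a\varsigma x}$ with band index $a\in\{1,\dots,n\}$ and spin $\varsigma\in\{\uparrow,\downarrow\}$.

\begin{assumption}[On the bands and the pairing channels]\label{ass:bands}
The hopping amplitudes $t_a:\Z^d\to\R$ are even and finitely supported. There are $J\ge2$ pairing channels. Channel $j$ belongs to a band $a(j)$ and has an even, finitely supported form factor $\psi_j:\Z^d\to\R$ with $\sum_r|\psi_j(r)|\le1$. The coupling matrix $g=(g_{jk})_{j,k=1}^J$ is real, symmetric and positive definite.
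\end{assumption}

The dispersion relations $\epsilon_a(p):=\sum_rt_a(r)\ee^{\ii p\cdot r}$ include the chemical potential. No condition is imposed on the Fermi surfaces or on the signs of the off-diagonal entries of $g$. The singlet pair operators are
\begin{equation}\label{eq:P}
P_{j,x}:=\frac12\sum_{r:\,x+r\in\Lambda}\psi_j(r)\big(c_{a\downarrow x}\,c_{a\uparrow x+r}-c_{a\uparrow x}\,c_{a\downarrow x+r}\big),\qquad a=a(j).
\end{equation}

\begin{assumption}[On the interaction kernel]\label{ass:kernel}
The function $\varphi:\Lambda\times\Lambda\to[0,\infty)$ is symmetric and $\sum_y\varphi(x,y)=1$ for every $x$. There is an integer $K$, independent of $R,\ell,L,M$, such that
\begin{enumerate}[(i)]
\item $\varphi(x,y)\le KR^{-d}$, and $\varphi(x,y)=0$ for $|x-y|>KR$;
\item $\varphi(x,y)\ge K^{-1}R^{-d}$ if $x$ and $y$ lie in the same cell or in adjacent cells;
\item $|\varphi(x,y)-\varphi(x',y)|\le K|x-x'|R^{-d-1}$ if $x$ and $x'$ lie in the same cell.
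\end{enumerate}
\end{assumption}

For $L=1$ this covers the usual translation-invariant Kac potentials $\varphi\propto\Phi((x-y)/R)$, with mirror images added at the faces of the box. Here $\Phi\ge0$ is Lipschitz, compactly supported, even in each coordinate and positive on $[-2,2]^d$. For any $L$ one may take $\varphi=R^{-d}/4d$ between adjacent cells, with the value inside each cell fixed by the normalization.

The Hamiltonian and its Gibbs state at temperature $T=1/\beta$ are
\begin{equation}\label{eq:H}
\begin{gathered}
H:=\sum_{a,\varsigma}\sum_{x,y\in\Lambda}t_a(x-y)\,c^*_{a\varsigma x}c_{a\varsigma y}-\sum_{x,y\in\Lambda}\varphi(x,y)\sum_{j,k=1}^Jg_{jk}\,P_{j,x}^*P_{k,y},\\
\rho:=\frac{\ee^{-\beta H}}{\Tr\ee^{-\beta H}},\qquad\langle O\rangle:=\Tr\rho\,O .
\end{gathered}
\end{equation}
The interaction is a two-body interaction of finite range. It conserves the particle number and the spin of each band. We call an operator $O$ \emph{charged} if $[\cN,O]=qO$ with $q\ne0$, where $\cN$ is either the total particle number or one of the differences $N_{a\uparrow}-N_{a\downarrow}$. Cooper pairs, products of Cooper pairs, single electrons and inter-band bilinears $c^*_{a\varsigma x}c_{a'\varsigma' y}$ with $a\neq a'$ are all charged.

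Time reversal is the composition of a spin rotation with the antilinear automorphism that fixes every $c_{a\varsigma x}$. Both maps leave $H$ and the $P_{j,x}$ invariant. With $P_{j,B}:=R^{-d}\sum_{x\in B}P_{j,x}$ for a cell $B$, we define the \emph{chirality} of a cube by
\begin{equation}\label{eq:chi}
\chi_u:=\ell^{-d}\sum_{B\subset Q_u}\frac1{2\ii}\big(P_{1,B}^*P_{2,B}-P_{2,B}^*P_{1,B}\big).
\end{equation}
This four-fermion observable is gauge invariant and odd under time reversal. In particular, $\langle\chi_u\rangle=0$.

The BCS approximation to \eqref{eq:H} is the minimization over $\Delta\in\C^J$ of
\begin{equation}\label{eq:BCS}
\cF_T(\Delta):=\Delta^*g^{-1}\Delta+\Omega_T(\Delta),\quad
\Omega_T(\Delta):=\sum_{a=1}^n\int_{[-\pi,\pi]^d}\Big[\epsilon_a-2T\log\Big(2\cosh\frac{E_a}{2T}\Big)\Big]\frac{\mathrm{d}p}{(2\pi)^d},
\end{equation}
where $E_a(p)^2:=\epsilon_a(p)^2+|\sum_{j:\,a(j)=a}\Delta_j\hat\psi_j(p)|^2$ and $\hat\psi_j(p):=\sum_r\psi_j(r)\ee^{\ii p\cdot r}$. Its Euler--Lagrange equation is the multi-band gap equation of \cite{HLL24}, here on a lattice and for a separable interaction. The pair amplitude belonging to a gap $\Delta$ is $m=g^{-1}\Delta$.

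\begin{assumption}[On the BCS minimizers]\label{ass:chiral}
There is an interval $I=[T_1,T_2]$ with $0<T_1<T_2$ and the following property. For every $T\in I$ there is $m_*=m_*(T)\in\C^J$ with
\[
m_{*,1}>0,\qquad \chi_*(T):=m_{*,1}\tIm m_{*,2}>0,
\]
such that the set of minimizers of $m\mapsto\cF_T(gm)$ is
$\cM:=\{\ee^{\ii\theta}m_*\}_{\theta\in\R}\cup\{\ee^{\ii\theta}\overline{m_*}\}_{\theta\in\R}$.
\end{assumption}

This is a condition on a function of finitely many variables. It is verified in Examples \ref{ex:three} and \ref{ex:chiral}.

\subsection{Main results}\label{sec:results}

We begin with a criterion that excludes superconductivity. It does not use Assumption \ref{ass:chiral}.

\begin{prop}[No superconductivity on sparse networks]\label{prop:decay}
Under Assumptions \ref{ass:bands} and \ref{ass:kernel} there is a constant $C_0$, independent of $R,\ell,L,M$ and $T$, such that the following holds. Let $\ell\ge C_0$ and
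\begin{equation}\label{eq:Llarge}
L\ge C_0\big(1+\ell^{d-2}R^d/T\big).
\end{equation}
Then, for all $M$, all $u,u'\in\cG$, every charged $O$ supported in $Q_u$ and every $O'$ supported in $Q_{u'}$,
\begin{equation}\label{eq:decay}
|\langle OO'\rangle|\le C_0\norm{O}\norm{O'}\,\ee^{-|u-u'|/L}.
\end{equation}
\end{prop}

For a fixed material and geometry, that is, for fixed $R,\ell,L$ and a choice of kernel for each $M$, we define two temperatures. The \emph{critical temperature} $T_c$ is the infimum of all $T$ above which the pair correlations $\langle P^*_{j,x}P_{k,y}\rangle$ decay exponentially, uniformly in $M$. The \emph{chiral temperature} $T_\chi$ is the supremum of all $T$ for which $\inf_{M,u,u'}\langle\chi_u\chi_{u'}\rangle>0$. With this definition a phase with only algebraic pair correlations, as expected for $d=2$, lies below $T_c$.

\begin{thm}[Broken time-reversal symmetry]\label{thm:main}
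Let $d\ge2$, let Assumptions \ref{ass:bands}, \ref{ass:kernel} and \ref{ass:chiral} hold, and let $0<\delta<\min_I\chi_*^2$. There is $\ell_0$ such that for every $\ell\ge\ell_0$ there are $c>0$ and $R_0$ for which the following holds whenever $R\ge R_0$.
\begin{enumerate}[(i)]
\item Let $1\le L\le\ee^{cR^d}$. Then for all $T\in I$, all $M$ and all $u,u'\in\cG$,
\begin{equation}\label{eq:LRO}
\big|\langle\chi_u\chi_{u'}\rangle-\chi_*(T)^2\big|\le\delta .
\end{equation}
This includes the bulk system, $L=1$.
\item There are integers $L$ with
\begin{equation}\label{eq:window}
C_0\big(1+\ell^{d-2}R^d/T_1\big)\le L\le\ee^{cR^d}.
\end{equation}
For each of them, \eqref{eq:decay} and \eqref{eq:LRO} hold simultaneously at every $T\in I$, and
\[
\boxed{\,T_c\le T_1<T_2\le T_\chi\,}.
\]
\end{enumerate}
\end{thm}

\begin{remark}[Interpretation]
The results can be read as follows.
\begin{enumerate}[(1)]
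\item The breaking of time reversal predicted by BCS theory survives all thermal and quantum fluctuations, and the order parameter is close to its BCS value.
\item The two transitions can be separated by geometry alone. The Hamiltonian contains no term that couples chiralities, and the material is the same in the bulk and in the network.
\end{enumerate}
The reason for (2) is a mismatch of two lengths. Along a wire, the phase of the condensate is remembered over a distance that is polynomial in $R$. Reversing the chirality requires a domain wall of free energy of order $R^d$, so the chirality is remembered over a distance that is exponential in $R^d$. Condition \eqref{eq:window} places the wire length between the two.
\end{remark}

\begin{remark}[Infinite volume]
Suppose that the kernels agree with a fixed periodic kernel away from the outer boundary, and centre the samples at the origin. Every limit of the Gibbs states as $M\to\infty$ is then a KMS state that satisfies \eqref{eq:LRO}. In an extremal KMS state the variance of a large spatial average of $\chi_u$ tends to zero \cite{BR97}. Hence the decomposition of the limit contains extremal KMS states in which some $\chi_u$ has non-zero expectation. These states are not invariant under time reversal.
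\end{remark}

\begin{remark}[What is not proved]
We do not prove that $T_c>0$, although we expect this. Nor do we prove $T_c<T_\chi$ for the solid box: our vestigial phase lives on a periodic structure with a large unit cell. The range $R$ has to be large, depending on the couplings and on $I$. The electromagnetic field is not included.
\end{remark}

\begin{remark}[On the proof]
We use contours of coarse-grained spins, as is done for classical Kac models \cite{CP96,BZ97}. Three obstacles have to be overcome. First, we have no representation of $\rho$ with positive weights. We obtain a probability measure by weakly measuring the pair field, and we show that conditioning on a rare outcome raises the free energy by little more than $-T\log$ of its probability (Lemma \ref{lem:cond}). Second, time reversal is antiunitary and cannot be applied to part of a correlated state. We apply it after cutting the state along the contour (Lemma \ref{lem:compare}). Third, the phases on the two sides of a contour are unrelated. We join them by an averaged interpolation (Lemma \ref{lem:repair}), in the spirit of extension lemmas for harmonic maps \cite{HKL86,Luc88}.

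Proposition \ref{prop:decay} expresses the principle that the phase stiffness bounds $T_c$ \cite{EK95}. Its proof combines the complex gauge transformations of \cite{MS77,KT92} with an expansion in the charge transported through the wires.
\end{remark}

We end this section with two classes of examples.

\begin{ex}[Three bands with repulsive coupling]\label{ex:three}
Let $n=J=3$ and $P_{a,x}=c_{a\downarrow x}c_{a\uparrow x}$. Let $g_{ab}<0$ for all $a\ne b$, so that all inter-band couplings are repulsive. Then
\begin{equation}\label{eq:gdecomp}
g^{-1}=\diag(1/\gamma_a)+vv^{\mathsf T}\qquad\text{with }\gamma_a>0,\ v_a>0 .
\end{equation}
Let $\Delta_a^0(T)\ge0$ be the BCS gap of band $a$ alone with coupling $\gamma_a$. Assumption \ref{ass:chiral} holds on every interval $I$ on which the three numbers $v_a\Delta^0_a(T)$ satisfy the strict triangle inequalities. This is an open condition, and criteria of this kind are known in the physics literature \cite{ST10,HW12}.

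For three identical bands with $g_{aa}=\lambda$ and $g_{ab}=-\kappa\lambda$, where $0<\kappa<1/2$, one has $\gamma_a=\lambda(1+\kappa)$ and $v_1=v_2=v_3$. This is the degenerate situation in which \cite{HLL24} finds a linear enhancement of the BCS critical temperature $T_c^{\rm BCS}$. Here $I$ may be any compact interval in $(0,T_c^{\rm BCS})$, and $T_c^{\rm BCS}>0$ for every $\lambda>0$ as soon as the Fermi surface has a regular point. So $T_\chi$ can exceed any given temperature below $T_c^{\rm BCS}$ while $T_c$ is as small as we like.
\end{ex}

\begin{ex}[Chiral $d$-wave pairing]\label{ex:chiral}
Let $d=3$, $n=1$, $J=2$ and $g=\lambda\mathbf 1$, with $\hat\psi_1=\sin p_1\sin p_3$ and $\hat\psi_2=\sin p_2\sin p_3$. Let $\epsilon_1$ be invariant under $p_1\mapsto-p_1$ and $p_1\leftrightarrow p_2$. Then Assumption \ref{ass:chiral} holds, with $m_{*,2}=\ii m_{*,1}$, on every compact interval in $(0,T_c^{\rm BCS})$.
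\end{ex}

\section{Proofs}\label{sec:proofs}

Expanding \eqref{eq:H} into monomials and grouping them by support, we write $H=\sum_ZH_Z$. Each $H_Z$ is self-adjoint, even and real, commutes with all the charges $\cN$, and is supported on $Z$. Moreover,
\begin{equation}\label{eq:local}
|Z|\le4,\qquad\operatorname{diam}Z\le KR+C,\qquad\sup_x\sum_{Z\ni x}\norm{H_Z}\le C .
\end{equation}
We start with the absence of superconductivity.

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $\cN=\sum_xq_x$ be a charge with $[\cN,O]=qO$ and $q\ne0$. The on-site operators $q_x$ have integer spectrum. We take $C_0$ so large that $L\ge20$ and $\operatorname{diam}Z\le\ell R$.

The points of $\cG\cap(L\Z)^d$ are the \emph{junctions}. They form a grid whose edges $e$ are the wires. In each wire choose a \emph{segment} of $\lfloor L/10\rfloor$ consecutive cubes that contains neither $Q_u$ nor $Q_{u'}$ and has distance at least $2$ in $\cG$ from the junctions. A set $Z$ that meets a segment lies in that segment and the two cubes adjacent to it. Removing the segments splits $\Lambda$ into pieces, one for each junction. Let $w$ and $w'$ be the junctions whose pieces contain $Q_u$ and $Q_{u'}$. We may assume $w\ne w'$, since otherwise $|u-u'|\le2L$ and \eqref{eq:decay} is trivial.

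Orient the wires. Let $\zeta_e(x)$ increase linearly from $0$ to $1$ along the segment of $e$, and let it be $0$ on the cube before and $1$ on the cube after the segment. Put $G_e:=\sum_x\zeta_e(x)q_x$, the sum running over these cubes and the segment. For complex $\alpha=(\alpha_e)$, let $H(\alpha)$ be obtained from $H$ by replacing $H_Z$ with $\ee^{\ii\alpha_eG_e}H_Z\ee^{-\ii\alpha_eG_e}$ whenever $Z$ meets the segment of $e$. Set
\[
\mathcal Z(\alpha):=\Tr\ee^{-\beta H(\alpha)},\qquad\mathcal Z_O(\alpha):=\Tr OO'\ee^{-\beta H(\alpha)} .
\]
These functions are entire. They are $2\pi$-periodic in each $\alpha_e$, because the unitary $\ee^{2\pi\ii G_e}$ is supported on the segment and shifts $\alpha_e$ by $2\pi$. Write $\mathcal Z_O(\alpha)=\sum_k\widehat{\mathcal Z}(k)\ee^{\ii k\cdot\alpha}$.

\emph{A selection rule.} Let $D$ be a set of junctions with $w\in D$ and $w'\notin D$. Let $\lambda(x)$ be $1$ on the pieces of $D$ and $0$ on the other pieces, interpolated linearly along the segments. Let $\lambda_e\in\{0,\pm1\}$ be its increment along $e$. For real $s$, conjugation by $\exp(\ii s\sum_x\lambda(x)q_x)$ shifts $\alpha_e$ by $s\lambda_e$, multiplies $O$ by $\ee^{\ii sq}$ and fixes $O'$. Hence $\widehat{\mathcal Z}(k)=0$ unless $\sum_ek_e\lambda_e=-q$. Take for $D$ the cluster of $w$ in the graph $\{e:k_e\ne0\}$. If this cluster does not contain $w'$, then $\sum_ek_e\lambda_e=0$ and so $\widehat{\mathcal Z}(k)=0$. Therefore
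\begin{equation}\label{eq:clusters}
\mathcal Z_O(0)=\sum_{\Gamma}\ \sum_{\substack{k:\ k_e\ne0\text{ on }\Gamma\\ k_e=0\text{ on }\partial\Gamma}}\widehat{\mathcal Z}(k).
\end{equation}
Here $\Gamma$ runs over the connected sets of wires that touch both $w$ and $w'$, and $\partial\Gamma$ consists of the other wires that share a junction with $\Gamma$.

\emph{The cost of a twist.} Put $\eps_L:=\beta\ell^{d-2}R^d/L$. Since $H_Z$ commutes with $\sum_{x\in Z}q_x$, we may replace $G_e$ in the twisted $H_Z$ by $\sum_{x\in Z}(\zeta_e(x)-\zeta_e(x_0))q_x$, for any $x_0\in Z$. This operator has norm at most $C/(\ell L)$. The terms meeting one segment have total norm at most $CL(\ell R)^d$. Thus $\beta\norm{\partial_{\alpha_e}^2H(\alpha)}\le C\eps_L$ for real $\alpha$.

The map $X\mapsto\log\Tr\ee^X$ is convex on self-adjoint operators, so $\partial_{\alpha_e}^2\log\mathcal Z\ge-C\eps_L$. A $2\pi$-periodic function with this property has oscillation at most $C\eps_L$, as one sees by expanding around its maximum. So changing one real $\alpha_e$ changes $\mathcal Z$ by at most a factor $\ee^{C\eps_L}$.

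Now let $|\tIm\alpha_e|\le h\le L$, and let $\alpha_e=0$ outside a set $E$ of wires. The self-adjoint part of a twisted term is $\cosh(\tIm\alpha_e\ad_{G_e})$ applied to the term twisted by $\tRe\alpha_e$. Hence $\beta\norm{\tRe H(\alpha)-H(\tRe\alpha)}\le Ch^2\eps_L|E|$. The Trotter formula and H\"older's inequality give $\norm{\ee^X}_1\le\Tr\ee^{\tRe X}$ for every matrix $X$. Altogether,
\begin{equation}\label{eq:twist}
|\mathcal Z_O(\alpha)|\le\norm O\norm{O'}\,\mathcal Z(0)\,\ee^{C(1+h^2)\eps_L|E|}.
\end{equation}

\emph{Summation.} In the inner sum of \eqref{eq:clusters}, summing over $k_e$ for $e\notin\Gamma\cup\partial\Gamma$ sets $\alpha_e=0$. What remains are Fourier coefficients in at most $4d|\Gamma|$ variables. We estimate them by moving $\alpha_e$ to $\tIm\alpha_e=\pm h$ for $e\in\Gamma$, which gains a factor $\ee^{-h|k_e|}$. There are at most $(2d)^{2i}$ sets $\Gamma$ with $i$ wires, and $i\ge|u-u'|/L-2$. By \eqref{eq:twist},
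\[
|\langle OO'\rangle|\le\norm O\norm{O'}\sum_{i\ge|u-u'|/L-2}\bigg(\frac{8d^2\,\ee^{C(1+h^2)\eps_L}}{\ee^h-1}\bigg)^i .
\]
Fix $h$ by $\ee^h-1=8d^2\ee^2$. If $C_0$ is large, \eqref{eq:Llarge} gives $h\le L$ and $C(1+h^2)\eps_L\le1$. The bracket is then at most $\ee^{-1}$, and \eqref{eq:decay} follows.
\end{proof}

We turn to the main result. Its proof rests on five lemmas, which we state where they are needed and prove afterwards.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (ii) follows from part (i) and Proposition \ref{prop:decay} after increasing $\ell_0$ and $R_0$, since \eqref{eq:window} implies \eqref{eq:Llarge} for all $T\ge T_1$. So we prove (i). The parameters are chosen in the order $\nu,\ell,N,\eta,R$, where $\nu$, $N$ and $\eta$ are introduced below. Constants $C$ depend on none of these, nor on $L$, $M$ or $T\in I$.

\medskip
\noindent\emph{Step 1: Measuring the pair field.}
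Cut each cell into $N^d$ rectangular \emph{boxes} $b$ with sides $\lfloor R/N\rfloor$ or $\lceil R/N\rceil$. Let $P_{j,b}$ be the average over $x\in b$ of the operators \eqref{eq:P}, with $\Lambda$ replaced by $b$, and let $P_b=(P_{j,b})_{j=1}^J$. Denote the real and imaginary parts of the $P_{j,b}$ by $X_{b,1},\dots,X_{b,2J}$, and identify $\C^J$ with $\R^{2J}$ accordingly. These are even operators supported in $b$, with $\norm{X_{b,i}}\le1$ and $\norm{[X_{b,i},X_{b,i'}]}\le C/|b|$. For $0<\eta\le1$ and $z\in\R^{2J}$ define
\[
A_b(z):=\ee^{-\eta|b|(X_{b,2J}-z_{2J})^2}\cdots\,\ee^{-\eta|b|(X_{b,1}-z_1)^2}.
\]
Integrating first over $z_{2J}$, then over $z_{2J-1}$, and so on, gives $(2\eta|b|/\pi)^J\int A_b(z)^*A_b(z)\ud z=1$. Operators belonging to different boxes commute. Hence
\begin{equation}\label{eq:law}
\mathbb P(\mathrm dz):=\Big\langle\prod_b\Big(\frac{2\eta|b|}\pi\Big)^JA_b(z_b)^*A_b(z_b)\Big\rangle\prod_b\mathrm dz_b
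\end{equation}
is a probability measure, and its marginal on any set of boxes is given by the same formula.

Let $\cK:=[-2,2]^{2J}$; it contains $\cM$ by Appendix \ref{app:box}. We call $b$ \emph{rejected} if $z_b\notin\cK$. We put $m_b:=0$ for rejected boxes and $m_b:=z_b$ otherwise, and we set $m_x:=m_b$ for $x\in b$. Since $\norm{A_b(z)}\le\exp(-\eta|b|\sum_i(|z_i|-1)_+^2)$, we have for $\eta|b|\ge1$
\begin{equation}\label{eq:reject}
\Big(\frac{2\eta|b|}\pi\Big)^J\int_{z\notin\cK}(1+|z|^2)\norm{A_b(z)}^2\ud z\le C|b|^J\ee^{-\eta|b|}.
\end{equation}
A \emph{configuration} is any map $m:\Lambda\to\cK$. Write $m_B$ for its average over a cell $B$, and put $\chi_u(m):=\ell^{-d}\sum_{B\subset Q_u}\tIm(\overline{m_{B,1}}\,m_{B,2})$.

\begin{lemma}\label{lem:measure}
As $R\to\infty$, we have $\langle\chi_u\chi_{u'}\rangle=\mathbb E[\chi_u(m)\chi_{u'}(m)]+o(1)$.
\end{lemma}

\noindent\emph{Step 2: Good cubes and contours.}
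Let $|m|_g^2:=m^*gm$ and $U(m):=\cF_T(gm)-\min\cF_T$. Thus $U\ge0$, and $U$ vanishes exactly on $\cM$. The energy of a configuration in a cell is
\[
e(B):=R^{-d}\sum_{x\in B}\Big[U(m_x)+\frac12\sum_{y\in\Lambda}\varphi(x,y)|m_x-m_y|_g^2\Big].
\]
For $Y'\subset\Lambda$ we also put
\begin{equation}\label{eq:EY}
\cE_{Y'}(m):=\sum_{x\in Y'}U(m_x)+\frac12\sum_{(x,y):\ x\in Y'\text{ or }y\in Y'}\varphi(x,y)|m_x-m_y|^2_g .
\end{equation}
Parametrize $\cM$ by $\mu(\theta,+):=\ee^{\ii\theta}m_*$ and $\mu(\theta,-):=\ee^{\ii\theta}\overline{m_*}$. Let $\theta_B$ be the argument of $m_{B,1}$, and let $s_B$ be the sign of $\tIm(\overline{m_{B,1}}\,m_{B,2})$, with $\arg0:=0$ and $\operatorname{sgn}0:=+$. Let $s_u$ be the sign taken by the majority of the cells of $Q_u$, and $+$ in case of a tie. The other cells of $Q_u$ are its \emph{minority cells}. Given $\nu>0$, we call $u\in\cG$ \emph{good} if
\[
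\sum_{B\subset Q_u}e(B)\le\nu\ell^{d-1},
\]
and \emph{bad} otherwise. We write $|\cdot|_\circ$ for the distance on $\R/2\pi\Z$.

\begin{lemma}\label{lem:signs}
For every $\eps>0$ there is $C_\eps$ such that, for every configuration and all equal or adjacent cells $B,B'$,
\begin{equation}\label{eq:rigid}
R^{-d}\sum_{y\in B'}|m_y-\mu(\theta_B,s_B)|+|\theta_B-\theta_{B'}|_\circ\le\eps+C_\eps e(B).
\end{equation}
A good cube has at most $C\nu^{d/(d-1)}\ell^d$ minority cells. If $\nu$ is small and $\ell\ge2$, adjacent good cubes have the same sign.
\end{lemma}

In particular, every good $u$ satisfies
\begin{equation}\label{eq:chigood}
|\chi_u(m)-s_u\chi_*|\le C\big(\nu^{d/(d-1)}+\eps+C_\eps\nu/\ell\big).
\end{equation}
The right side is as small as we like if $\nu$ and $\eps$ are small and $\ell$ is large.

We call a non-empty set $\cC\subset\cG$ a \emph{contour} of $m$ if
\begin{enumerate}[(C1)]
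\item all $u\in\cC$ are bad, and all $u\in\cG$ at distance $1$ from $\cC$ are good;
\item there is $f:\cG\to\{\pm1\}$ that changes sign between adjacent points exactly when one of them lies in $\cC$ and the other lies outside $\cC$ and has sign $-$.
\end{enumerate}
Let $Y$ be the union of the cubes $Q_u$ with $\operatorname{dist}(u,\cC)\le2$, so that
\[
R^d|\cC|\le|Y|\le(5\ell R)^d|\cC| .
\]
For $\ell\ge K$, whether $\cC$ is a contour depends only on $m$ restricted to $Y$. We write $f_x:=f(u)$ for $x\in Q_u$. For a cell $B$, let $\varrho(B)$ be its distance, counted in cells, from the nearest cell of $\bigcup_{u\in\cC}Q_u$.

\begin{lemma}\label{lem:repair}
Let $\nu$ be small, and let $\ell$ be large depending on $\nu$. If $\cC$ is a contour of $m$, then there are a union of cells $Y'$ and a configuration $m'$ with the following properties.
\begin{enumerate}[(a)]
\item $Y'$ contains all cells with $\varrho(B)\le\ell/8$ and no cell with $\varrho(B)>\ell/2$.
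\item On each cell of $Y'$, $m'$ is constant with value in $\cM$. For $x\notin Y'$, we have $m'_x=m_x$ if $f_x=1$ and $m'_x=\overline{m_x}$ if $f_x=-1$.
\item $\cE_{Y'}(m)-\cE_{Y'}(m')\ge\frac12\nu\ell^{d-1}R^d|\cC|$.
\end{enumerate}
\end{lemma}

From now on $\nu$ and $\ell$ are fixed so that these lemmas apply and the right side of \eqref{eq:chigood} is sufficiently small compared with $\delta$. With $\gamma:=\nu/(2\cdot5^d\ell)$, the gain in (c) is at least $\gamma|Y|$.

\medskip
\noindent\emph{Step 3: Contours are unlikely.}
We claim that, for suitable $N$ and $\eta$, there is $c_1>0$ such that for all large $R$ and all $\cC$
\begin{equation}\label{eq:peierls}
\mathbb P(\cC\text{ is a contour})\le\ee^{-c_1R^d|\cC|}.
\end{equation}
For a state $\sigma$ let $F(\sigma):=\sigma(H)-TS(\sigma)$, where $S$ is the von Neumann entropy. The Gibbs state $\rho$ minimizes $F$. Given values $m_b\in\cK$, we measure how well $\sigma$ agrees with them by
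\[
\delta_b^2:=\sum_{i=1}^{2J}\sigma\big((X_{b,i}-m_{b,i})^2\big).
\]

\begin{lemma}\label{lem:cond}
Let $Y_0$ be a union of boxes, and let $m_b\in\cK$ for $b\subset Y_0$. Put
\[
A:=\prod_{b\subset Y_0}A_b(m_b),\qquad p:=\Tr A\rho A^*,\qquad\sigma:=A\rho A^*/p .
\]
If $\eta\le1/C$, then
\begin{align}
-\log p&\ge\beta\big(F(\sigma)-F(\rho)\big)-C\eta^2|Y_0|,\label{eq:cond1}\\
-\log p&\ge\frac\eta J\sum_{b\subset Y_0}|b|\,\delta_b^2-C\eta^2|Y_0|.\label{eq:cond2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:compare}
Let $m$ be constant on boxes, let $\cC$ be a contour of $m$, and let $Y'$ and $m'$ be as in Lemma \ref{lem:repair}. Then every even state $\sigma$ satisfies
\[
F(\sigma)-F(\rho)\ge\cE_{Y'}(m)-\cE_{Y'}(m')-C\sum_{b\subset Y}|b|\,\delta_b-\Big(\frac CN+o(1)\Big)|Y| .
\]
\end{lemma}

To prove \eqref{eq:peierls}, fix an outcome on $Y$ for which $\cC$ is a contour, and extend $m$ by zero outside $Y$. Let $Y_0$ be the union of the boxes in $Y$ that are not rejected. Let $p$ and $\sigma$ be as in Lemma \ref{lem:cond}; the state $\sigma$ is even. Put $\tilde p:=\ee^{-\eta|Y\setminus Y_0|}p$. In \eqref{eq:law} we use \eqref{eq:reject} for the rejected boxes, integrate over $\cK$ for the others, and sum over $Y_0$. This gives
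\begin{equation}\label{eq:union}
\mathbb P(\cC\text{ is a contour})\le(CR^{dJ})^{(5\ell N)^d|\cC|}\sup\tilde p,
\end{equation}
where the supremum is over all such outcomes.

Define $\bar\delta\ge0$ by $\bar\delta^2|Y|=\sum_{b\subset Y}|b|\delta_b^2$. A rejected box has $\delta_b^2\le2J$. So Lemmas \ref{lem:repair}, \ref{lem:cond} and \ref{lem:compare} and the Cauchy--Schwarz inequality give
\[
\frac{-\log\tilde p}{|Y|}\ge\max\Big\{\frac{\eta\bar\delta^2}{2J},\ \beta\Big(\gamma-C\bar\delta-\frac CN-o(1)\Big)\Big\}-C\eta^2 .
\]
Choose $N$ with $C/N\le\gamma/4$. If $C\bar\delta\le\gamma/4$, the second entry of the maximum is at least $\gamma/(4T_2)$ for large $R$. Otherwise the first entry is at least $\eta\gamma^2/C$. We can therefore fix $\eta$ so small that in both cases $\tilde p\le\ee^{-2c_1|Y|}$ for some $c_1>0$. For large $R$ this beats the prefactor in \eqref{eq:union}, and \eqref{eq:peierls} follows.

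\medskip
\noindent\emph{Step 4: Counting contours.}
Call two points of $\cG$ \emph{linked} if their distance is at most $L$. We first show that every linked component $\cC$ of the set of bad points is a contour. Property (C1) is clear.

For (C2), put $\tilde s:=s$ on good points and $\tilde s:=+$ on bad points. By Lemma \ref{lem:signs}, $\tilde s$ changes sign exactly on the edges of $\cG$ that join a bad point to a good point of sign $-$. Let $E_\cC$ be the set of those edges whose bad endpoint lies in $\cC$. The cycles of $\cG$ are generated, modulo $2$, by the elementary square loops of side $L$. All bad points on such a loop are linked. So $E_\cC$ contains either all or none of the sign changes of $\tilde s$ on the loop, and in both cases an even number. Hence $E_\cC$ is the set of sign changes of a function $f_\cC:\cG\to\{\pm1\}$. This proves (C2), and it also shows that $\tilde s_u\tilde s_{u'}=\prod_\cC f_\cC(u)f_\cC(u')$.

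Suppose now that $u$ and $u'$ are not both good with the same sign. Then some linked contour $\cC$ meets every path from $u$ to $u'$ in $\cG$, endpoints included. If $|\cC|=i$, we claim that $\cC$ comes within distance $CiL$ of $u$ or $u'$. This is trivial if $i+2>M$.

Otherwise $\cC$ lies in an open box $\prod_j(a_j,b_j)$ with $a_j,b_j\in L\Z$ and $b_j-a_j\le(i+2)L\le LM$. The part of $\cG$ outside this box is the union of the sets $\{u_j\le a_j\}$ and $\{u_j\ge b_j\}$. Each of these is connected or empty, at least one is non-empty for each $j$, and non-empty ones with different $j$ intersect. Since $d\ge2$, the union is connected. So $u$ or $u'$ lies in the box, which proves the claim.

At most $(3L)^{2di}$ linked sets of size $i$ contain a given point. By \eqref{eq:peierls}, the probability that $u$ and $u'$ are not both good with the same sign is at most
\[
\sum_{i\ge1}(CiL)^d(3L)^{2di}\,\ee^{-c_1R^di}.
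\]
This is $o(1)$, uniformly for $L\le\ee^{cR^d}$ with $c:=c_1/(6d)$. Together with \eqref{eq:chigood} and Lemma \ref{lem:measure}, it proves \eqref{eq:LRO}.
\end{proof}

We now supply the proofs of the lemmas.

\begin{proof}[Proof of Lemma \ref{lem:measure}]
For a box $b$ and an index $i$, define an isometry $V_{b,i}$ from Fock space to the square-integrable functions of $z_{b,i}$ with values in Fock space, by
\[
(V_{b,i}\Psi)(z_{b,i}):=(2\eta|b|/\pi)^{1/4}\,\ee^{-\eta|b|(X_{b,i}-z_{b,i})^2}\Psi .
\]
Let $V$ be the composition of all of them, ordered as in $A_b$. Then $\mathbb E[\Phi]=\langle V^*\Phi V\rangle$ for every bounded function $\Phi$ of $z$.

A Gaussian integral gives $\norm{z_{b,i}V_{b,i}-V_{b,i}X_{b,i}}^2=1/(4\eta|b|)$. After a Fourier transformation in $z_{b,i}$, the map $V_{b,i}$ becomes $\Psi\mapsto\omega(t)^{1/2}\ee^{-\ii tX_{b,i}}\Psi$, where $\omega$ is the centred Gaussian density of variance $\eta|b|$. Hence
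\[
\norm{[X_{b,i'},V_{b,i}]}\le(\eta|b|)^{1/2}\norm{[X_{b,i'},X_{b,i}]}\le C|b|^{-1/2}.
\]
The isometries of the other boxes commute with $X_{b,i}$. It follows that $\norm{z_{b,i}V-VX_{b,i}}=o(1)$. By \eqref{eq:reject} the same holds with $m_{b,i}$ in place of $z_{b,i}$.

Up to an error $CN/R$ in norm, $P_{j,B}$ is the volume-weighted average of the $P_{j,b}$ with $b\subset B$. So $\norm{m_{B,j}V-VP_{j,B}}=o(1)$, and likewise for $\overline{m_{B,j}}$ and $P_{j,B}^*$. All factors are bounded, so these estimates extend to products. In particular, $\norm{\chi_u(m)\chi_{u'}(m)V-V\chi_u\chi_{u'}}=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:signs}]
By Assumption \ref{ass:kernel}(ii), $g>0$ and Jensen's inequality,
\[
R^{-d}\sum_{y\in B'}|m_y-m_B|^2\le Ce(B)
\]
for equal or adjacent cells. Since $U$ is Lipschitz on $\cK$, this gives $U(m_B)\le e(B)+Ce(B)^{1/2}$. So if $e(B)$ is small, then $m_B$ is close to $\cM$ by compactness. This is uniform in $T\in I$: limits of minimizers are minimizers, so $m_*(T)$ is continuous.

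Near $\cM$, the argument of the first component and the sign of $\tIm(\overline{m_1}m_2)$ are continuous. Hence, if $e(B)$ is small, both $m_B$ and $m_{B'}$ are close to $\mu(\theta_B,s_B)$, the left side of \eqref{eq:rigid} is at most $\eps$, and $s_{B'}=s_B$. As that left side is always bounded, \eqref{eq:rigid} follows. We also see that adjacent cells with $s_B\ne s_{B'}$ have $e(B)\ge1/C$.

We use the following consequence of the edge-isoperimetric inequality of Bollob\'as and Leader \cite{BL91}. If $D\subset\{1,\dots,\ell\}^d$ and $|D|\le\ell^d/2$, then at least $|D|^{(d-1)/d}$ edges of this grid join $D$ to its complement. Thus a cubical block of $\ell^d$ cells with total energy at most $2\nu\ell^{d-1}$ has at most $(C\nu\ell^{d-1})^{d/(d-1)}$ cells of its minority sign. This applies to a good cube. It also applies to a block that straddles two adjacent good cubes and shares at least a third of its cells with each. For small $\nu$ the three majority signs must agree.
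\end{proof}

The next proof and that of Lemma \ref{lem:compare} use a property of the network.
\begin{itemize}
\item[(G)] Two points of $\cG$ at distance $1$ are joined in $\cG$ by a path that is monotone in each coordinate. Two cells of $\Lambda$ at distance at most $\ell$ are joined by a monotone path of adjacent cells in $\Lambda$.
\end{itemize}
This is obvious for $L=1$. For $L\ge2$, two points of $\cG$ at distance $1$ are either adjacent or both adjacent to the same junction, and one can pass through that junction.

\begin{proof}[Proof of Lemma \ref{lem:repair}]
Split $\cC$ into clusters $\cC_i$ by joining points at distance $1$. Let $\cC_i^+$ be the set of points of $\cG$ within distance $1$ of $\cC_i$. It is connected by (G), and the points of $\cC_i^+\setminus\cC_i$ are good. Put $\tilde s:=+$ on $\cC_i$ and $\tilde s:=s$ on $\cC_i^+\setminus\cC_i$. By (C2) and Lemma \ref{lem:signs}, $f$ and $\tilde s$ change sign on the same edges of $\cC_i^+$. So $f\tilde s$ has a constant value $s^{(i)}$ on $\cC_i^+$.

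Cells of different clusters are more than $\ell$ cells apart. A cell with $\varrho(B)\le\ell/2$ is therefore that close to exactly one cluster, whose index we call $i(B)$.

Outside $\cC$, let $\tilde m_x:=m_x$ where $f_x=1$ and $\tilde m_x:=\overline{m_x}$ where $f_x=-1$. Let $\tilde\theta_B:=f_x\theta_B$ for $x\in B$. Since $\overline{\mu(\theta,s)}=\mu(-\theta,-s)$, \eqref{eq:rigid} shows that
\begin{equation}\label{eq:rigid2}
R^{-d}\sum_{y\in B}|\tilde m_y-\mu(\tilde\theta_B,s^{(i(B))})|\le\eps+C_\eps e(B)
\end{equation}
whenever $1\le\varrho(B)\le\ell/2$ and $B$ is not a minority cell.

Let $k\ge K+1$ be an integer and $\ell\ge100k$. Choose an integer $r$ uniformly in $[\ell/8,\ell/4]$ and, independently, $\xi$ uniformly in $[0,2\pi)$. Let $\theta_B^\xi$ be the representative of $\tilde\theta_B$ in $[\xi,\xi+2\pi)$. For $\varrho(B)\le\ell/2$ put
\[
t_B:=\min\big\{1,(\varrho(B)-r)_+/k\big\},\qquad\mu_B':=\mu\big(t_B\theta_B^\xi,s^{(i(B))}\big),
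\]
where the phase is $0$ if $t_B=0$. Let $Y'$ be the union of the cells with $\varrho(B)\le r+k$. Let $m':=\mu'_B$ on these cells and $m':=\tilde m$ elsewhere. Then (a) and (b) hold.

We estimate $\cE_{Y'}(m')$. Its potential term vanishes. Let $x\in B\subset Y'$ and $y\in B'$ with $\varphi(x,y)\ne0$. The two cells are at distance at most $K+1$, so $i(B)=i(B')$, and
\begin{equation}\label{eq:bond}
|m'_x-m'_y|_g^2\le C|\mu'_B-\mu'_{B'}|^2+C\,\mathbf 1_{\{B'\not\subset Y'\}}|\mu'_{B'}-\tilde m_y| .
\end{equation}

The first term vanishes if $\varrho(B),\varrho(B')\le r$. Otherwise it is at most $C(k^{-2}+|\theta^\xi_B-\theta^\xi_{B'}|)$. The average of $|\theta^\xi_B-\theta^\xi_{B'}|$ over $\xi$ is at most $2|\tilde\theta_B-\tilde\theta_{B'}|_\circ$. By (G), $B$ and $B'$ are joined by a path of at most $d(K+1)$ steps that stays within distance $K+1$ of $B$. This path avoids $\cC$, so $f$ is constant along it. By \eqref{eq:rigid}, $|\tilde\theta_B-\tilde\theta_{B'}|_\circ$ is at most the sum of $\eps+C_\eps e(B'')$ over the cells $B''$ of the path.

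In the second term of \eqref{eq:bond} we have $t_{B'}=1$. Its average over $y$ is bounded by \eqref{eq:rigid2} unless $B'$ is a minority cell, in which case it is at most $C$. Using $\varphi\le KR^{-d}$, we conclude that the average of $R^{-d}\cE_{Y'}(m')$ over $\xi$ is at most
\[
C\sum_{B:\ |\varrho(B)-r|\le3k}\big(k^{-2}+\eps+C_\eps e(B)\big)+C\,\#\big\{\text{minority cells }B:\ 0<\varrho(B)-r-k\le K+1\big\}.
\]

All cells that occur here lie in good cubes at distance $1$ from $\cC$, and there are at most $3^d|\cC|$ such cubes. With respect to $r$, a given cell occurs in the first term with probability at most $Ck/\ell$, and in the second with probability at most $C/\ell$. By Lemma \ref{lem:signs}, some choice of $r$ and $\xi$ therefore satisfies
\[
\cE_{Y'}(m')\le C\Big(\nu^{d/(d-1)}+\frac1k+k\eps+\frac{C_\eps k\nu}{\ell}\Big)\ell^{d-1}R^d|\cC| .
\]
Choose $\nu$ with $C\nu^{d/(d-1)}\le\nu/8$. Then take $k$ large, $\eps$ small and $\ell$ large, in this order, so that the prefactor is at most $\nu/2$. Since all cubes of $\cC$ are bad, $\cE_{Y'}(m)\ge\nu\ell^{d-1}R^d|\cC|$. This proves (c).
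\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cond}]
We have $A=\ee^{-D_{2J}}\cdots\ee^{-D_1}$ with
\[
D_i:=\eta\sum_{b\subset Y_0}|b|(X_{b,i}-m_{b,i})^2\ge0 .
\]
Up to a constant, $D_i$ is a sum of even terms supported on at most four sites of $Y_0$. The terms containing any given site have total norm at most $C\eta$. Let $O$ be supported on at most four sites. A term produced by $l-1$ commutators with such operators is supported on at most $4l$ sites. By induction,
\begin{equation}\label{eq:comm}
\norm{\ad_{D_{i_1}}\cdots\ad_{D_{i_l}}O}\le l!\,(C\eta)^l\norm O ,
\end{equation}
and for $l\ge1$ the left side vanishes unless the support of $O$ meets $Y_0$.

Expand $AHA^{-1}=\ee^{-\ad_{D_{2J}}}\cdots\ee^{-\ad_{D_1}}H$ in powers of the $D_i$. By \eqref{eq:local}, \eqref{eq:comm} and the multinomial formula, the terms of order $l\ge1$ have total norm at most $C(2JC\eta)^l|Y_0|$. The terms of first order are anti-self-adjoint. Hence, for small $\eta$,
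\begin{equation}\label{eq:AHA}
\norm{\tRe(AHA^{-1})-H}\le C\eta^2|Y_0| .
\end{equation}
Applying \eqref{eq:comm} to the terms of $D_{i'}$ gives, in the same way,
\begin{equation}\label{eq:DD}
\norm{\ee^{D_i}D_{i'}\ee^{-D_i}-D_{i'}}\le C\eta^2|Y_0| .
\end{equation}

To prove \eqref{eq:cond1}, consider the state $\tilde\sigma:=\rho^{1/2}A^*A\rho^{1/2}/p$. It has the same spectrum as $\sigma$, and hence the same entropy. Since $\norm A\le1$, we have $\tilde\sigma\le\rho/p$. Operator monotonicity of the logarithm gives
\[
\beta\big(F(\tilde\sigma)-F(\rho)\big)=\Tr\tilde\sigma(\log\tilde\sigma-\log\rho)\le-\log p .
\]
Because $H$ commutes with $\rho$, we have $\tilde\sigma(H)=p^{-1}\Tr AH\rho A^*=\sigma(AHA^{-1})$, and this number is real. Thus $F(\sigma)-F(\tilde\sigma)=\sigma(H-\tRe(AHA^{-1}))$, and \eqref{eq:cond1} follows from \eqref{eq:AHA}.

To prove \eqref{eq:cond2}, note that $\norm{\ee^{-D-E}}\le\ee^{\norm E}$ for $D\ge0$ and arbitrary $E$, by the Trotter formula. So \eqref{eq:DD} yields
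\[
\norm{\ee^{D_i}A}\le\prod_{i'>i}\norm{\ee^{D_i}\ee^{-D_{i'}}\ee^{-D_i}}\le\ee^{C\eta^2|Y_0|}.
\]
By Jensen's inequality, $\ee^{2\sigma(D_i)}\le\sigma(\ee^{2D_i})\le p^{-1}\norm{\ee^{D_i}A}^2$. Taking logarithms and summing over $i=1,\dots,2J$ gives \eqref{eq:cond2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\Lambda_\pm:=\{x\in\Lambda\setminus Y':f_x=\pm1\}$. Let $\sigma_\pm$ and $\sigma_b$ be the restrictions of $\sigma$ to $\Lambda_\pm$ and to the box $b$. Let $\overline{\sigma_-}$ be the state obtained from $\sigma_-$ by complex conjugation. Let $\tau_b$ be the Gibbs state of the quadratic Hamiltonian $H_b(gm'_b)$ from Appendix \ref{app:box}. We compare $\sigma$ with
\[
\sigma':=\sigma_+\otimes\overline{\sigma_-}\otimes\bigotimes_{b\subset Y'}\tau_b .
\]
All factors are even. So the product is a well-defined state, its entropy is the sum of the entropies of the factors, and
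\[
S(\sigma)\le S(\sigma_+)+S(\sigma_-)+\sum_{b\subset Y'}S(\sigma_b);
\]
see \cite{AM03}. Also $S(\overline{\sigma_-})=S(\sigma_-)$. Since $F(\rho)\le F(\sigma')$, it suffices to bound $F(\sigma)-F(\sigma')$ from below.

No term $H_Z$ meets both $\Lambda_+$ and $\Lambda_-$. Indeed, for large $R$ the cells of two sites of $Z$ are at distance at most $K+2$. If both lie outside $Y'$, then by (G) and Lemma \ref{lem:repair}(a) they are joined by a path that avoids $\cC$, and $f$ is constant along it.

Let $H_\pm:=\sum_{Z\subset\Lambda_\pm}H_Z$. Let $H_b^0$ be the hopping Hamiltonian inside $b$, and let $\varphi_{bb'}$ be the mean of $\varphi$ over $b\times b'$. Then
\[
H=H_++H_-+\sum_{b\subset Y'}H_b^0+W+E,\qquad W:=-\sum_{(b,b'):\ b\subset Y'\text{ or }b'\subset Y'}\varphi_{bb'}|b||b'|\,P_b^*gP_{b'} .
\]
The remainder $E$ has two sources. Replacing $\varphi$ by $\varphi_{bb'}$ costs $C|Y|/N$ in norm, by Assumption \ref{ass:kernel}(iii). Hopping terms and pair operators that cross the boundary of a box in $Y$ cost $CN|Y|/R$. So $\norm E\le(C/N+o(1))|Y|$. The operator $H_-$ is real, and hence $H_++H_-$ has the same expectation in $\sigma$ and in $\sigma'$.

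We next compare the boxes. Put $F_b(\tau):=\tau(H_b^0)-TS(\tau)$. We have $|\sigma(P_b)-m_b|\le\delta_b$. By \eqref{eq:boxlower} and \eqref{eq:boxupper},
\begin{align*}
F_b(\sigma_b)&\ge|b|\big(\Omega_T(gm_b)+2|m_b|_g^2-C\delta_b-o(1)\big),\\
F_b(\tau_b)&=|b|\big(\Omega_T(gm'_b)+2|m'_b|_g^2+o(1)\big).
\end{align*}

Finally we compare the interactions. All boxes that occur in $W$ lie in $Y$, and $\sum_{b'}\varphi_{bb'}|b'|=1$. By the Cauchy--Schwarz inequality,
\[
\sigma(P_b^*gP_{b'})=m_b^*gm_{b'}+O(\delta_b+\delta_{b'}).
\]
In the state $\sigma'$, the terms of $W$ with $b\ne b'$ factorize. For $b\subset Y'$ we have $\sigma'(P_b)=m'_b+o(1)$ by \eqref{eq:boxupper}. For $b\subset Y\setminus Y'$ we have $\sigma'(P_b)=m'_b+O(\delta_b)$, because complex conjugation of the state conjugates the expectation of $P_b$. The terms with $b=b'$ have total weight at most $CN^{-d}|Y|$.

Collecting these estimates, we find that $F(\sigma)-F(\sigma')\ge\Xi(m)-\Xi(m')$ up to the errors stated in the lemma, where
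\[
\Xi(m):=\sum_{x\in Y'}\big(\Omega_T(gm_x)+2|m_x|_g^2\big)-\sum_{(x,y):\ x\in Y'\text{ or }y\in Y'}\varphi(x,y)\tRe(m_x^*gm_y).
\]
Since $\varphi$ is symmetric with row sums $1$, comparison with \eqref{eq:EY} shows that
\[
\Xi(m)=\cE_{Y'}(m)+|Y'|\min\cF_T-\sum_{x\notin Y',\ y\in Y'}\varphi(x,y)|m_x|_g^2 .
\]
The last two terms are the same for $m$ and $m'$, because $g$ is real. This completes the proof.
\end{proof}

Lastly, we verify the two examples.

\begin{proof}[Proof of the statements in Examples \ref{ex:three} and \ref{ex:chiral}]
As a function of $E_a^2$, the integrand in \eqref{eq:BCS} has derivative $-\tanh(E_a/2T)/(2E_a)$. It is therefore strictly convex in $E_a^2$.

For Example \ref{ex:three}, let $G:=g^{-1}$ and let $(a,b,c)$ be a permutation of $(1,2,3)$. Cramer's rule gives $G_{bc}=(g_{ab}g_{ac}-g_{aa}g_{bc})/\det g>0$. Put $v_a:=(G_{ab}G_{ac}/G_{bc})^{1/2}$. Then $v_av_b=G_{ab}$, and $G_{aa}-v_a^2=-g_{bc}\det G/G_{bc}>0$. This proves \eqref{eq:gdecomp}. Consequently,
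\[
\cF_T(\Delta)=\Big|\sum_av_a\Delta_a\Big|^2+\sum_a\cF_{T,a}(\Delta_a),
\]
where $\cF_{T,a}$ is the functional of band $a$ alone with coupling $\gamma_a$. By strict convexity, $\cF_{T,a}$ is minimal exactly for $|\Delta_a|=\Delta_a^0$.

Under the strict triangle inequalities, all terms can be minimized at once. This happens precisely when the numbers $v_a\Delta_a$ form a closed triangle with side lengths $v_a\Delta_a^0$. Up to rotations there are two such triangles, and they are complex conjugates. They are non-degenerate and $m_a=\Delta_a/\gamma_a$, so $\tIm(\overline{m_1}m_2)\ne0$. For identical bands the triangle is equilateral. In that case $\Delta_a^0>0$ exactly when
\[
\gamma_a\int\frac{\tanh(\epsilon_a/2T)}{2\epsilon_a}\frac{\mathrm dp}{(2\pi)^d}>1 .
\]
The integral decreases in $T$, and it diverges as $T\to0$ if the Fermi surface has a regular point.

For Example \ref{ex:chiral}, put $s_j:=|\Delta_j|^2$ and $t:=\tRe(\overline{\Delta_1}\Delta_2)$. These variables range over the convex cone $\{s_j\ge0,\ t^2\le s_1s_2\}$, and
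\[
E_1^2=\epsilon_1^2+s_1\hat\psi_1^2+s_2\hat\psi_2^2+2t\hat\psi_1\hat\psi_2 .
\]
The three coefficient functions are linearly independent, so $\cF_T$ is strictly convex in $(s_1,s_2,t)$. It is invariant under $t\mapsto-t$ and under $s_1\leftrightarrow s_2$. Its unique minimizer therefore has $t=0$ and $s_1=s_2$. Below $T_c^{\rm BCS}$ the minimizer is non-zero, and so $\Delta_2=\pm\ii\Delta_1\ne0$.
\end{proof}

\appendix

\section{The BCS functional as the free energy of a box}\label{app:box}

This appendix contains standard facts. For a box $b$ and $\Delta\in\C^J$, put
\[
H_b(\Delta):=H_b^0-|b|\sum_{j=1}^J\big(\Delta_jP_{j,b}^*+\overline{\Delta_j}P_{j,b}\big),\qquad\Omega_{T,b}(\Delta):=-\frac T{|b|}\log\Tr\ee^{-\beta H_b(\Delta)} .
\]
Imposing periodic boundary conditions changes $H_b(\Delta)$ by an operator of norm $o(|b|)$ as the sides of $b$ tend to infinity. The periodic Hamiltonian decouples into the pairs of modes $(a,p,\uparrow)$ and $(a,-p,\downarrow)$. Each pair has the four energies $\epsilon_a,\epsilon_a,\epsilon_a\pm E_a$, and hence the free energy $\epsilon_a-2T\log(2\cosh(E_a/2T))$. Convergence of Riemann sums gives $\Omega_{T,b}\to\Omega_T$, uniformly for $T\in I$ and bounded $\Delta$.

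With $F_b(\tau)=\tau(H_b^0)-TS(\tau)$, the Gibbs variational principle for $H_b(gm)$ now shows that
\begin{equation}\label{eq:boxlower}
F_b(\tau)\ge|b|\Big(\Omega_T(gm)+2\tRe\big(m^*g\,\tau(P_b)\big)-o(1)\Big)
\end{equation}
for every state $\tau$ on $b$, uniformly for bounded $m$. Equality holds, up to $o(|b|)$, for the Gibbs state $\tau_b$ of $H_b(gm)$.

The functions $\Omega_{T,b}$ are concave and $\Omega_T$ is smooth, so the gradients converge uniformly as well. Thus
\[
\tau_b(P_b)=-\partial_{\overline\Delta}\Omega_{T,b}(gm)=-\partial_{\overline\Delta}\Omega_T(gm)+o(1).
\]
For $m\in\cM$, the gap equation $\partial_{\overline\Delta}\cF_T(gm)=0$ says that $-\partial_{\overline\Delta}\Omega_T(gm)=m$. Therefore
\begin{equation}\label{eq:boxupper}
\tau_b(P_b)=m+o(1),\qquad F_b(\tau_b)=|b|\big(\Omega_T(gm)+2|m|_g^2+o(1)\big)\qquad\text{for }m\in\cM .
\end{equation}
Since $\norm{P_{j,b}}\le1$, it also follows that $|m_j|\le1$ on $\cM$.

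\section{Notation}\label{app:notation}

\begin{itemize}
\item There are three nested partitions of $\Lambda$: into cubes $Q_u$ of side $\ell R$, cells $B$ of side $R$, and boxes $b$ of side about $R/N$. Distances in $\cG$ are counted in cubes, and distances between cells are counted in cells.
\item For a finite set, $|\cdot|$ is its cardinality. For $m\in\C^J$, $|m|$ is the Euclidean norm.
\item Constants $C$ depend only on $d,n,J,t_a,\psi_j,g,K$ and, in the proof of Theorem \ref{thm:main}, on $I$. The symbol $o(1)$ refers to $R\to\infty$ with $\nu,\ell,N,\eta$ fixed. It is uniform in $M$, $L$, $T\in I$, the kernel, and all configurations, contours and states.
\item For operators, $\tRe X=(X+X^*)/2$ and $\ad_XO=[X,O]$. The operator norm is $\norm\cdot$ and the trace norm is $\norm\cdot_1$. States are identified with their density matrices.
\item An operator or a state is \emph{even} if it is invariant under $c_{a\varsigma x}\mapsto-c_{a\varsigma x}$. An operator is \emph{real} if it is invariant under the antilinear automorphism $O\mapsto\overline O$ that fixes all $c_{a\varsigma x}$. The complex conjugate of a state $\sigma$ is $\overline\sigma(O):=\overline{\sigma(\overline O)}$.
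\end{itemize}

\end{document}
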